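\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}

\title{Topological acyclicity and lazy improvement\\ in infinite games in extensive form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In lazy improvement, a player of a game in extensive form may revise only choices on the play that she brings about. Le Roux and Pauly showed that acyclicity of her preference is the exact condition for her to stabilize on finite trees, whatever the others do. We find the exact condition for all finitely branching trees: she stabilizes after countably many steps in every game iff her preference has no non-empty chain recurrent subrelation. For win/lose objectives this means that the winning set is $\Delta^0_2$. Once draws are allowed, $\Delta^0_2$ outcome sets no longer suffice.

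We also answer their open question on continuous payoffs in the negative: there is a Lipschitz zero-sum game with a fair lazy improvement sequence none of whose accumulation points is a Nash equilibrium. We determine precisely which moduli of continuity rule this out, and we show that for best responses continuity alone does.
\end{abstract}

\section{Introduction}

A better-response dynamics lets players revise their strategies one at a time, and it comes to rest exactly at the Nash equilibria. In a game in extensive form it may cycle, because a player can alter choices that the play does not reach. \name{Kukushkin} \cite{kuk02} showed that forbidding such alterations removes the cycles from finite games with real payoffs.

\name{Le Roux} and \name{Pauly} \cite{lp} call the restricted dynamics \emph{lazy improvement}. Their main result concerns each player separately. On a finite tree, a player with an acyclic preference makes finitely many steps, in fact at most quadratically many, however erratic the other players are. Acyclicity is also necessary \cite[Theorems 11 and 18, Corollary 12]{lp}. Later work on finite trees treats coalitions \cite{bghl} and priority rules \cite{milchtaich}.

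For infinite trees, to our knowledge, only sufficient conditions are available. If there are finitely many players and \emph{all} of them have win/lose objectives with $\Delta^0_2$ winning sets, then transfinite lazy improvement stops after countably many steps \cite[Theorem 47]{lp}. If the payoffs on the binary tree vary by $O(\eta^{-n})$ below depth $n$ for some $\eta>2$, then fair sequences accumulate only at Nash equilibria \cite[Proposition 39]{lp}. Whether continuity is enough for this is Open question 35 in \cite{lp}. Continuous payoffs were also handled in \cite{lp14}, by a modified dynamics that inspects the tree to increasing depth.

In this article we extend the per-player theorem, as an equivalence, to all finitely branching trees and all preferences. The condition that replaces acyclicity will be called \emph{topological acyclicity}. Our results are the following:
\begin{itemize}
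\item Topological acyclicity of a player's preference is necessary and sufficient for her to make only countably many steps in every game (Theorem~\ref{thm:main}). Sufficiency assumes nothing about the number or the preferences of the other players. Necessity already holds against one rational opponent. We also characterize the preferences that guarantee finitely many steps (Proposition~\ref{prop:finite}).
\item A player with a $\Delta^0_2$ objective stabilizes regardless of the others. Every set that is not $\Delta^0_2$ is the winning set of a zero-sum game in which the dynamics goes on for uncountably many steps (Theorem~\ref{thm:boolean}). This confirms the boundary suggested in \cite{lp}.
\item The $\Delta^0_2$ theorem fails for zero-sum games with three outcomes (Theorem~\ref{thm:draw}).
\item The open question has a negative answer, already for zero-sum games and $\eta=2$ (Theorem~\ref{thm:lipschitz}). A modulus of continuity $\mu$ guarantees a positive answer iff $\liminf 2^n\mu(n)=0$ (Corollary~\ref{cor:modulus}).
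\item If players move to best responses, the answer is positive for all continuous payoffs (Corollary~\ref{cor:continuous}).
\end{itemize}

Topological acyclicity is built on \name{Conley}'s chain recurrence \cite{conley}, which has been developed for relations by \name{Akin} and others \cite{akin,aw} and applied to game dynamics, \textit{e.g.} in \cite{mpps}. \name{Kukushkin} \cite{kuk15} studied topological strengthenings of acyclicity for the improvement relation between profiles. Our condition concerns the preference of a single player. Our basic tool is a vertex-by-vertex form of the conservation of avoided outcomes from \cite[Lemmas 16 and 17]{lp}.

Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:colour} describes lazy steps by colourings of the tree. Section~\ref{sec:main} proves the characterization. Section~\ref{sec:classes} deals with win/lose objectives and with continuous payoffs. The zero-sum counterexamples are in Section~\ref{sec:counter}. Results of \cite{lp} are numbered as in its arXiv version.

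\section{Background and Notation}\label{sec:background}

The notions in this section come from \cite{lp}, except that we state preferences directly on plays. Countable sets may be finite.

\begin{definition}
A \emph{game} consists of a set of players, a finitely branching rooted tree $T$, an owner for each internal vertex, and for each Player $a$ a binary relation $\prec_a$ on the set $[T]$ of \emph{plays}, \textit{i.e.} maximal paths from the root. A \emph{profile} $s$ chooses a child $s(t)$ of every internal vertex $t$, and thereby induces a play $p(s)$.
\end{definition}

A \emph{payoff function} $f:[T]\to\mathbb{R}$ gives the preference $p\prec_a q\Leftrightarrow f(p)<f(q)$. A \emph{win/lose objective} is given by the indicator function of a winning set. The \emph{cone} of a vertex is the set of plays through it. The cones generate a compact metrizable topology on $[T]$. The profiles carry the product topology, also compact and metrizable, and $s\mapsto p(s)$ is continuous. We write $T_n$ for the tree cut at depth $n$, and $s|_n$ for the profile of $T_n$ obtained from $s$.

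\begin{definition}[Lazy steps]
Player $c$ \emph{lazily converts} $s$ into $s'$ if every vertex at which they differ belongs to $c$ and lies on $p(s')$. If $s\neq s'$, this is a \emph{step} by $c$. It is an \emph{improvement} if $p(s)\prec_c p(s')$. If $c$ has a payoff function $f$, the \emph{gain} of the step is $f(p(s'))-f(p(s))$.
\end{definition}

Every step changes the play, and it restricts to a possibly trivial lazy conversion in $T_n$. A play that a player can reach by changing her strategy can also be reached lazily. Hence the \emph{Nash equilibria} are the profiles from which no improvement step exists.

\begin{definition}[Runs]
A \emph{run} of length $\alpha$, an ordinal, is a family of profiles $(s_\beta)_{\beta<\alpha}$ such that each $s_{\beta+1}$ arises from $s_\beta$ by a step, and for each limit $\lambda<\alpha$ every neighbourhood of $s_\lambda$ contains $s_\beta$ for cofinally many $\beta<\lambda$. A player is \emph{rational} along a run if all her steps are improvements. If all players are, it is an \emph{improvement run}. An \emph{$\omega$-run} is a run of length $\omega$.
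\end{definition}

By compactness, a run whose length is a limit ordinal can always be extended. We often use that a quantity depending on finitely many choices takes, at a limit stage, a value that it took at cofinally many earlier stages. Likewise, a continuous real function of the profile that no step of a run increases is non-increasing along the whole run.

\section{Lazy convertibility as recolouring}\label{sec:colour}

Lazy convertibility is neither symmetric nor transitive. Both defects disappear if we record only who keeps the play away from each vertex.

\begin{definition}[Colouring]
The \emph{colour} $\kappa_s(u)$ of a vertex $u$ is $\bot$ if $u$ lies on $p(s)$. Otherwise it is the owner of the last vertex at which $s$ deviates from the path from the root to $u$.
\end{definition}

The colour of $u$ depends only on the choices above $u$. Lemma~\ref{lem:colour} below shows that colourings have a dynamics of their own.

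\begin{lemma}\label{lem:colour}
Let $s$ induce the play $p$, let $q$ be a play, and let $c$ be a player.
\begin{enumerate}
\item Player $c$ can lazily convert $s$ into a profile inducing $q$ iff all vertices on $q$ have colour $c$ or $\bot$.
\item After this conversion the vertices on $q$ have colour $\bot$, those on $p$ but not on $q$ have colour $c$, and all others have kept their colour.
\end{enumerate}
\end{lemma}

\begin{proof}
The conversion is possible iff $c$ owns all vertices of $q$ at which $s$ deviates from $q$. The owners of these vertices are precisely the colours other than $\bot$ that occur on $q$. This proves 1.

For 2, let $s'$ be the new profile, let $u$ be a vertex off $q$, and let $t$ be the last vertex of $q$ above $u$. Then $s'$ deviates from the path to $u$ at $t$, and $s,s'$ agree strictly between $t$ and $u$. If $s$ deviates from this path at or below $t$, then $u$ is not on $p$ and the last deviation is the same for $s$ and $s'$. Otherwise $s(t)\neq s'(t)$, so $c$ owns $t$ and $\kappa_{s'}(u)=c$. If in this case $u$ is not on $p$, the last deviation of $s$ occurs above $t$, where the path to $u$ coincides with $q$. That vertex was changed, so $\kappa_s(u)=c$ as well.
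\end{proof}

The last item of the next corollary is a variant of \cite[Lemma 8]{lp}.

\begin{corollary}\label{cor:colour}
\begin{enumerate}
\item \emph{(Copying)} Whether a sequence of steps with prescribed movers and plays can be performed from $s$, and which colourings it produces, depends only on $\kappa_s$.
\item \emph{(Undoing)} After a step by $c$ from the play $p$, Player $c$ can step back to $p$, and this restores the colouring. Hence any finite sequence of steps can be undone in reverse order.
\item \emph{(Merging)} Steps by $c$ do not change the set of vertices of colour $c$ or $\bot$. Finitely many consecutive steps by $c$ can be replaced with one lazy conversion giving the same play and colouring.
\item \emph{(Returning)} Suppose that in a run a step by $c$ takes the play away from $u$. No choice at or below $u$ changes while the play avoids $u$. The first return to $u$, if there is one, happens through a step by $c$.
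\end{enumerate}
\end{corollary}

\begin{proof}
Items 1 to 3 are immediate from Lemma~\ref{lem:colour}. For 4, transfinite induction shows that the choices at or below $u$, and the colour $c$ of $u$, persist while the play avoids $u$. In particular the first return does not occur at a limit stage, and only $c$ can make it.
\end{proof}

All our uncountable runs come from the following lemma.

\begin{lemma}\label{lem:iterate}
A game has an improvement run of length $\omega_1$ in each of these cases:
\begin{enumerate}
\item There is a non-empty closed set $Z$ of profiles such that every $s\in Z$ starts an improvement $\omega$-run with an accumulation point in $Z$.
\item There is an improvement $\omega$-run $(s_i)$ such that, for every $n$, infinitely many $s_i$ colour $T_n$ as $s_0$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1 we define $s_{\omega\xi}\in Z$ by recursion on $\xi<\omega_1$. From $s_{\omega\xi}$ follow the given $\omega$-run, and let $s_{\omega(\xi+1)}$ be an accumulation point of it in $Z$. For limit $\xi$, take $\xi_0<\xi_1<\cdots$ with supremum $\xi$ and let $s_{\omega\xi}$ be an accumulation point of $(s_{\omega\xi_i})_i$. Case 2 reduces to case 1 by copying, with $Z=\{s\mid\kappa_s=\kappa_{s_0}\}$.
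\end{proof}

\section{Termination in infinite games}\label{sec:main}

\begin{definition}[Topological acyclicity]
Let $(O,\rho)$ be a compact metric space and let $E\subseteq O\times O$. An \emph{$\varepsilon$-cycle in $E$} is a list $(x_1,y_1),\dots,(x_m,y_m)$ of pairs from $E$, with $m\geq1$, such that $\rho(y_i,x_{i+1})<\varepsilon$ for all $i$ modulo $m$. We call $E$ \emph{recurrent} if, for every $\varepsilon>0$, each pair of $E$ occurs in an $\varepsilon$-cycle in $E$. A relation $\prec$ on $O$ is \emph{topologically acyclic} if no non-empty subset of $\prec$ is recurrent.
\end{definition}

The relation need not be transitive or satisfy any continuity or measurability condition. For finite $O$ we recover ordinary acyclicity.

We say that the preference of Player $a$ is \emph{drawn from} $(O,\prec)$ if there is a continuous $v:[T]\to O$ with $p\prec_a q\Leftrightarrow v(p)\prec v(q)$. This is no restriction, since every preference is drawn from $([T],\prec_a)$.

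\begin{theorem}\label{thm:main}
For a binary relation $\prec$ on a non-empty compact metric space $O$, the following are equivalent:
\begin{enumerate}
\item $\prec$ is topologically acyclic.
\item In every game where the preference of $a$ is drawn from $(O,\prec)$, Player $a$ makes only countably many steps in every run along which she is rational.
\item In every two-player game where the preference of $a$ is drawn from $(O,\prec)$ and $b$ has a win/lose objective with a countable winning set, every improvement run is countable.
\end{enumerate}
\end{theorem}

The implication $2\Rightarrow3$ is clear, as a player with a win/lose objective cannot improve twice in a row. The other two are proved in Subsections~\ref{sub:suff} and~\ref{sub:nec}.

\begin{corollary}\label{cor:nash}
If all preferences in a game are topologically acyclic, then every improvement run is countable, and every non-extendable one ends at a Nash equilibrium.
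\end{corollary}

\begin{proof}
Only countably many players own vertices, and each makes countably many steps. A non-extendable run has a last profile, from which there is no improvement.
\end{proof}

\subsection{Sufficiency, by contradiction}\label{sub:suff}

\begin{proof}[Proof of $1\Rightarrow2$]
Suppose that $a$ is rational along a run and makes uncountably many steps. Cut the run after the first $\omega_1$ of them. Its length $\alpha$ then has uncountable cofinality, and the steps of $a$ are cofinal. The trees $T_n$ have only countably many profiles altogether. So there is $\gamma<\alpha$ such that, for all $\beta\geq\gamma$ and all $n$, the restriction $s_\beta|_n$ occurs at cofinally many stages. Let
\[E:=\{\,(v(p(s_\beta)),\,v(p(s_{\beta+1})))\mid \beta\geq\gamma\text{ and the step from $s_\beta$ is made by }a\,\}.\]
This is a non-empty subset of $\prec$. We show that it is recurrent.

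Fix a step of $a$ at a stage $\beta\geq\gamma$, and fix $\varepsilon>0$. By compactness there is $n$ such that $v$ maps the cone of each leaf of $T_n$ to a set of diameter less than $\varepsilon$. For every $\beta'>\beta$ there is a \emph{finite} walk from $s_{\beta+1}|_n$ to $s_{\beta'}|_n$ whose edges are restrictions of steps made after stage $\beta$. This follows by induction on $\beta'$, since at a limit $\beta'$ the profile $s_{\beta'}|_n$ has already occurred after $\beta$. Taking $\beta'$ with $s_{\beta'}|_n=s_\beta|_n$, we obtain a closed walk that contains the restriction of the chosen step.

Form a directed multigraph on the leaves of $T_n$, with an edge from the old to the new leaf for each step of $a$ in this closed walk. By Lemma~\ref{lem:colour}, a leaf acquires colour $a$ exactly when $a$ moves away from it, and it loses colour $a$ exactly when $a$ moves to it. The walk is closed, so each leaf has equal in-degree and out-degree. Therefore every edge lies on a directed cycle, possibly a loop. Along such a cycle, each step ends in the cone in which the next one starts. The corresponding pairs thus form an $\varepsilon$-cycle in $E$, and one such cycle contains the chosen step.
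\end{proof}

\subsection{Necessity, by undoing}\label{sub:nec}

Player $a$ cannot undo an improvement directly. She can, however, go round the rest of an $\varepsilon$-cycle if an opponent supplies the small jumps. The detour disturbs only deeper parts of the tree, which are repaired later in the same way.

Fix a continuous surjection $\pi:\Cantor\to O$. The \emph{trunk} is the tree whose internal vertices are the words $w\in\{0,1\}^*$, all owned by $a$. The children of $w$ are $w0$, $w1$ and a leaf, called a \emph{slot}, with the \emph{label} $\pi(w0^\omega)$. Every non-empty open subset of $O$ contains the labels of infinitely many slots.

\begin{proof}[Proof of $3\Rightarrow1$]
Let $E\subseteq{\prec}$ be non-empty and recurrent. For $(x,y)\in E$ and $\varepsilon>0$, going twice round an $\varepsilon$-cycle through $(x,y)$ yields $m\geq1$ and $(x_1,y_1),\dots,(x_m,y_m)\in E$ with
\begin{equation}\label{eq:chain}
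\rho(y,x_1)<\varepsilon,\qquad \rho(y_i,x_{i+1})<\varepsilon\quad(1\leq i<m),\qquad \rho(y_m,x)<\varepsilon .
\end{equation}

We grow a labelled tree and an $\omega$-run together. Start with the trunk, and relabel two slots with the two components of some pair in $E$. The run starts at the first of them, and its first step is made by $a$, to the second.

The tree grows as follows. Suppose that a possibly trivial lazy conversion by $c$ leads to a leaf. To say that $c$ also \emph{selects} $z\in O$ means that this leaf becomes a vertex of $c$ with two children. The \emph{default} child inherits the label and is chosen by all earlier profiles. The other child has label $z$, and $c$ switches to it in the same step. Earlier steps remain lazy, and the labels at which they start and end stay the same. We maintain that these labels form a pair in $E$ for every step of $a$.

\emph{Round $k\geq1$.} Let $R_k$ be the tree at the start of the round, and let $u_0,\dots,u_N$ be the leaves of $R_k$ visited in turn by the run so far. For $j=N,\dots,1$ we undo the step from $u_{j-1}$ to $u_j$, as seen in $R_k$.
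\begin{itemize}
\item If $b$ made this step, then $b$ moves the play back to $u_{j-1}$, changing only choices of $R_k$.
\item If $a$ made it, let $x,y$ be the labels of $u_{j-1},u_j$, and take \eqref{eq:chain} with $\varepsilon=2^{-k-1}$. Put $w_0:=u_j$ and $w_m:=u_{j-1}$. For $0<i<m$ let $w_i$ be a slot that is a leaf of $R_k$ and has a label within $\varepsilon$ of $y_i$, with all $w_i$ distinct. For $i=1,\dots,m$, first $b$ selects $x_i$ while staying below $w_{i-1}$, and then $a$ moves the play to $w_i$ and selects $y_i$.
\end{itemize}
The selections do not affect $R_k$. Player $a$ can always move to a slot, and by merging her detour has the same effect on the colouring of $R_k$ as a direct step to $u_{j-1}$. By undoing, all these steps are therefore possible, and at the end of the round $R_k$ has its initial colouring. Each round ends with a step of $a$.

\emph{The game.} Let $T:=\bigcup_k R_k$. The labels created in round $k$ below a leaf of $R_k$ are within $2^{-k}$ of its label. Hence all labels that ever appear below it are within $2^{1-k}$ of its label. For a play through a slot, let $v$ be the last label or the limit of the labels along it. For a play $\xi$ that avoids the slots, let $v(\xi):=\pi(\xi)$. The estimate shows that $v$ is continuous at plays of the first kind. It also gives continuity at plays of the second kind, because for each $k$ all but finitely many slots are leaves of $R_k$ with their original label. Draw the preference of $a$ from $(O,\prec)$ via $v$. All her steps are then improvements.

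Let $b$ win the plays that contain a last non-default move below a slot, if this move is hers. There are countably many such plays. Each maximal block of consecutive steps of $b$ starts after a step of $a$, where $b$ loses, and ends with a selection by $b$, where she wins. Merging these blocks gives an improvement $\omega$-run with the same colourings at the ends of the rounds. Every $T_n$ is contained in some $R_k$, so Lemma~\ref{lem:iterate}.2 yields an uncountable improvement run.
\end{proof}

\subsection{Termination after finitely many steps}

Lemma~\ref{lem:measure} below applies the measure from \cite[Theorem 18]{lp} to a cut of the tree.

\begin{lemma}\label{lem:measure}
Let $T_n$ have $l$ leaves, and let $r:[T]\to\{0,\dots,h-1\}$ be constant on the cone of each of them. If no step of $a$ in a run decreases $r$, then at most $(h-1)l$ of her steps increase it.
\end{lemma}

\begin{proof}
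Let $M(s)$ be the sum of the values of $r$ over the leaves of $T_n$ of colour $a$. Then $M$ is continuous and $0\leq M\leq(h-1)l$. By Lemma~\ref{lem:colour}, steps of other players preserve $M$, and a step of $a$ from $p$ to $q$ lowers it by $r(q)-r(p)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Statement 2 of Theorem~\ref{thm:main} holds with ``finitely'' in place of ``countably'' iff, for some $\varepsilon>0$, there is no $\varepsilon$-cycle in $\prec$.
\end{proposition}

\begin{proof}
Given such an $\varepsilon$, choose $n$ as in Subsection~\ref{sub:suff}. Relate a leaf $u$ of $T_n$ to a leaf $u'$ if $p\prec_a q$ for some $p$ through $u$ and some $q$ through $u'$. This relation is acyclic. Apply Lemma~\ref{lem:measure} to the length of the longest chain ending at a leaf.

Conversely, take a $\frac1k$-cycle for each $k$, and pass to a subsequence whose first points converge. Concatenation gives pairs $x_i\prec y_i$ with $\rho(y_i,x_{i+1})\to0$. Choose distinct slots $w_i$ of the trunk whose labels are within $2^{-i}$ of $y_i$. Turn $w_i$ into a vertex of $b$ with two leaves, labelled $y_i$ (chosen initially) and $x_{i+1}$. The labels and $\pi$ define a continuous $v$. Starting at $w_1$, let $b$ switch at $w_i$ and $a$ then improve by moving to $w_{i+1}$, for $i=1,2,\dots$
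\end{proof}

\section{Win/lose objectives and continuous payoffs}\label{sec:classes}

\subsection{The $\Delta^0_2$ boundary}

A set is $\Delta^0_2$ if both it and its complement are $G_\delta$. For $(x,y)\in E$ call $x$ a \emph{source} and $y$ a \emph{target}. If $E$ is recurrent, its sources and its targets clearly have the same closure.

\begin{proposition}\label{prop:classes}
A preference on $[T]$ is topologically acyclic if it is a win/lose objective with a $\Delta^0_2$ winning set, or if it is given by a lower or upper semicontinuous payoff function with finitely many values.
\end{proposition}

\begin{proof}
Suppose that $E$ is a non-empty recurrent subset of the preference. In the first case all sources lose and all targets win. Their common closure is a compact space with two disjoint dense $G_\delta$ subsets, against the Baire category theorem. In the second case, a target of maximal payoff is a limit of sources, all of which have smaller payoff. As there are finitely many values, this contradicts lower semicontinuity. For upper semicontinuity use a source of minimal payoff.
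\end{proof}

By Theorem~\ref{thm:main}, a player with such a preference stabilizes among arbitrary other players. For win/lose objectives nothing more is possible, even when the set of plays is prescribed and the game is zero-sum.

\begin{theorem}\label{thm:boolean}
For $W\subseteq\Cantor$ the following are equivalent:
\begin{enumerate}
\item $W$ is $\Delta^0_2$.
\item The win/lose objective $W$ is topologically acyclic.
\item For every assignment of the vertices of the binary tree to $a$ and $b$, where $a$ wins on $W$ and $b$ wins elsewhere, every improvement run is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:classes} gives $1\Rightarrow2$. Theorem~\ref{thm:main} gives $2\Rightarrow3$, since $b$ cannot improve twice in a row.

Assume that $W$ is not $\Delta^0_2$. By Baire's theorem \cite[Theorem 24.15]{kechris}, a real function on a Polish space is of Baire class 1 iff its restriction to each non-empty closed set has a point of continuity. So there is a non-empty closed $F$ in which both $F\cap W$ and $F\setminus W$ are dense. In particular $F$ has no isolated points. Call a vertex a \emph{fork} if both its children lie on plays in $F$. Give a vertex to $a$ if there is an even number of forks strictly above it, and to $b$ otherwise. Every play in $F$ then contains infinitely many forks of each player.

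We build an $\omega$-run and its initial profile together, starting from a play in $F\setminus W$. At any time finitely many plays have been visited, all in $F$. Let $U$ be the set of their vertices. The profiles so far are specified only on $U$, and there they choose vertices of $U$. So a play that follows such choices is a visited play.

Suppose that a possibly trivial lazy conversion by $c$ changes only choices at depths less than $n$ and leads to a visited play $p$. Player $c$ \emph{completes} it as follows. Take a fork $t$ of hers on $p$, of depth at least $n$, and so deep that its child $t'$ off $p$ is not in $U$. Take a play $q\in F$ through $t'$ that she wins, and specify that the earlier profiles follow $q$ from $t'$ on. In the same step she also switches to $t'$. This reaches $q$ and has no further effect on $T_n$.

First let $a$ complete the trivial conversion. In round $k$, choose $n\geq k$ such that the plays visited so far are distinct in $T_n$. Undo in reverse order all steps made so far, as seen in $T_n$, completing each of them. Whenever the player due to move is currently winning, first let her opponent complete the trivial conversion. Then every step takes its mover from a loss to a win, and at the end of the round $T_n$ has its initial colouring. Fix the choices that were never specified arbitrarily, and apply Lemma~\ref{lem:iterate}.2.
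\end{proof}

For example, let $W$ consist of the sequences with infinitely many ones. Then we may take $F=\Cantor$, so the usual game with alternating moves has an uncountable improvement run.

\subsection{Continuous payoffs}

Following \cite[Definition 34]{lp}, an improvement $\omega$-run is \emph{fair} if, for every $r>0$, each player who infinitely often has a step of gain greater than $r$ available also makes infinitely many steps of gain greater than $r$. A step is a \emph{best response} if it has the largest gain available to its mover.

\begin{theorem}\label{thm:continuous}
Let $a$ have a continuous payoff function $f$ and be rational along a run. Assume that
\begin{enumerate}
\item the range of $f$ has empty interior, or
\item all steps of $a$ are best responses.
\end{enumerate}
Then for every $\varepsilon>0$ only finitely many steps of $a$ have gain greater than $\varepsilon$.
\end{theorem}

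\begin{proof}
\emph{Case 1.} Choose finitely many thresholds outside the range of $f$, such that every subinterval of $[\min f,\max f]$ of length greater than $\varepsilon$ contains one. Let $r(p)$ be the number of thresholds below $f(p)$. Then $r$ is continuous, hence constant on the cones of the leaves of some $T_n$. Now apply Lemma~\ref{lem:measure}.

\emph{Case 2.} Let $m_u(s)$ be the best payoff that $a$ can obtain from the vertex $u$ against the choices of the others in $s$. It does not depend on her own choices, and it is continuous in $s$ because $f$ is uniformly continuous. For a vertex $t$ of $a$ put
\[r_t(s):=m_t(s)-m_{s(t)}(s)\geq0,\qquad N_t(s):=\sum_{u\neq s(t)}m_u(s),\]
where $u$ ranges over the children of $t$.

Steps of other players preserve $N_t$, since they change nothing at or below a child $u\neq s(t)$. A step of $a$ whose new play avoids $t$ preserves $N_t$ too. A best response whose new play passes through $t$ chooses a child $u$ with $m_u=m_t$, and so lowers $N_t$ by $r_t(s)$. Since $N_t$ is continuous and bounded, for each $\delta>0$ only finitely many steps of $a$ lead through $t$ and start with $r_t>\delta$.

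Next consider the steps of $a$ that start with $r_t>\delta$ and take the play away from $t$. By Corollary~\ref{cor:colour}.4, the first return to $t$ after such a step is a step of $a$ starting with the same value of $r_t$. Between any two departures there is a return, so these steps are finite in number as well. Altogether, only finitely many steps of $a$ start from a play through $t$ with $r_t>\delta$.

Choose $n\geq1$ such that $f$ varies by at most $\varepsilon/2$ on the cone of each leaf of $T_n$. By telescoping along $p(s)$, the gain of a best response from $s$ is at most $\varepsilon/2+\sum_t r_t(s)$, where $t$ ranges over the vertices of $a$ on $p(s)$ of depth less than $n$. A gain greater than $\varepsilon$ thus requires $r_t(s)>\varepsilon/(2n)$ for one of these vertices. There are finitely many vertices of depth less than $n$, so we are done.
\end{proof}

\begin{corollary}\label{cor:continuous}
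Let all payoffs be continuous, and consider an improvement run in which each player satisfies one of the two conditions of Theorem~\ref{thm:continuous}. Then the run is countable. If it is a fair $\omega$-run, all its accumulation points are Nash equilibria.
\end{corollary}

\begin{proof}
All gains are positive, so each of the countably many players who own vertices makes countably many steps. Suppose that at an accumulation point some player can gain more than $r>0$. By continuity, the same strategy gains her more than $r$ at all nearby profiles. Fairness then contradicts Theorem~\ref{thm:continuous}.
\end{proof}

\section{Some counterexamples}\label{sec:counter}

All games in this section have two players and are zero-sum: Player $a$ receives $f\in[0,1]$ and Player $b$ receives $1-f$. We write $c(G,G')$ for the game in which $c$ chooses at the root between $G$ and $G'$. An improvement $\omega$-run \emph{oscillates} if $f$ has limit inferior $0$ and limit superior $1$ along it. It \emph{swings} if the gains of each player have limit superior $1$. We first show that oscillation can be upgraded to swinging, and swinging to an uncountable run.

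\begin{lemma}\label{lem:double}
If $G$ has an oscillating run, then $G':=b(a(G,G),a(G,G))$ has a swinging run.
\end{lemma}

\begin{proof}
By merging, we may assume that the players alternate. Let $e_1,e_2,\dots$ be the steps of $b$, with $e_i$ taking $f$ from $h_i$ down to $l_i$. Then $l_i<h_i$ and $l_i<h_{i+1}$, while $\limsup h_i=1$ and $\liminf l_i=0$. So we can partition the indices into consecutive finite blocks $[i,j]$ such that the differences $h_i-l_j$ are positive and have limit superior $1$. (Singleton blocks fill the gaps.)

In $a(G,G)$, put both copies in the profile preceding $e_1$. For each block, let $b$ perform $e_i,\dots,e_j$ in the first copy and then in the second. Between two consecutive steps of $b$, Player $a$ chooses the copy of the next one. At the same time she performs there the step, if any, that precedes it in the original run. Each step of $a$ goes from some $l_k$ to $h_{k+1}$, or from $l_j$ to $h_i$ for a block $[i,j]$.

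The new run is thus an alternating improvement run that oscillates. The gains of $a$ have limit superior $1$, and all gains of $b$ are retained. Repeat the construction with the roles exchanged.
\end{proof}

We say that a game \emph{has exits} if all its leaves have payoff in the open interval $(0,1)$, and every infinite play contains infinitely many vertices of each player that have a leaf as a child. If $G$ has exits, so does $G'$. In the next proof two copies of a game serve to reset two other copies, and then the roles are swapped.

\begin{lemma}\label{lem:engine}
If $G$ has exits and a swinging run, then $a(b(G,G),b(G,G))$ has an improvement run of length $\omega_1$.
\end{lemma}

\begin{proof}
Let $(t_k)$ be the swinging run. Dropping initial terms, we may assume $f(p(t_0))>0$. Let $G_{ij}$ be the copy reached when $a$ chooses $i\in\{0,1\}$ and $b$ then chooses $j\in\{0,1\}$. Let $Z_j$ be the closed set of profiles in which both top vertices of $b$ choose $j$, and both $G_{0j}$ and $G_{1j}$ carry $t_0$. By symmetry and Lemma~\ref{lem:iterate}.1, it suffices to find, from each profile in $Z_0$, an improvement $\omega$-run with an accumulation point in $Z_1$. We call $G_{00}$ and $G_{10}$ the \emph{engines}.

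\emph{A schedule.} First we ignore the preferences and treat each engine as a single position. We construct an $\omega$-run that visits only engines and leaves, and in which every step starts or ends at an engine. It begins with $a$ moving from one engine to the other, and continues in rounds $n=1,2,\dots$ In round $n$, a player whose step into some $G_{i1}$ would induce an infinite play diverts it to a leaf in the same step, at one of her vertices of depth at least $n$ in that copy.

In a finite tree, any profile can be turned into any other by steps. Indeed, by induction, the owner of the root can visit each child in turn, have the profile below it adjusted, and finally make the required choice. Starting at the engine $G_{i0}$, let $b$ enter $G_{i1}$, and use such steps to make $G_{i1}$ agree with $t_0$ at all depths less than $n$. Split each of these steps in two: the mover first goes to an engine ($G_{1-i,0}$ for $a$, and $G_{i0}$ for $b$), and then comes back making her changes. Afterwards $b$ returns to $G_{i0}$, Player $a$ moves to $G_{1-i,0}$, and $G_{1-i,1}$ is treated likewise.

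Now the play is at some engine $G_{i0}$. Let $b$ move to $G_{i1}$, then $a$ to $G_{1-i,0}$, then $b$ to $G_{1-i,1}$. At this moment both top vertices of $b$ choose $1$, and both $G_{01}$ and $G_{11}$ agree with $t_0$ at depths less than $n$. The round ends by retracing these three moves.

\emph{Making the schedule profitable.} Assign to the $k$-th step of the schedule a threshold $\theta_k\in(0,1)$. If the step starts or ends at a leaf, $\theta_k$ is the payoff there. Otherwise $\theta_k:=\frac12$, except that $\theta_1:=\frac12f(p(t_0))$.

Whenever the play is in an engine, let that engine follow the swinging run. Suppose that the schedule next leaves this engine at step $k$, by Player $c$. It re-enters the engine at some step $k'$, also by $c$, by Corollary~\ref{cor:colour}.4. Run the engine until its next step is one of $c$ that jumps strictly across both $\theta_k$ and $\theta_{k'}$. Such a step comes, because the run swings. Then perform step $k$ instead, and let $c$ make the postponed jump as part of step $k'$.

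In this way $a$ leaves an engine only below the threshold of the step and enters one only above it, and conversely for $b$. The choice of $\theta_1$ ensures this for the first entry into the second engine. So all steps are improvements. The moments singled out in the rounds have an accumulation point, and it lies in $Z_1$.
\end{proof}

The following observation transfers our examples to the full binary tree, which is the setting of the infinite games in \cite{lp}.

\begin{observation}\label{obs:binary}
Replace each internal vertex (with at least two children) by a finite binary tree with the same owner, whose leaves are its children. Replace each leaf by a full binary tree with constant payoff. Every run of length at most $\omega_1$ lifts to a run of the new game with the same movers and payoffs.
\end{observation}

\begin{proof}
A step lifts by changing the binary choices along the new play. At a limit $\lambda$, take stages $\beta_i$ increasing to $\lambda$ with $s_{\beta_i}\to s_\lambda$, and use an accumulation point of their lifts.
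\end{proof}

Our first example shows that the $\Delta^0_2$ theorem does not extend beyond win/lose objectives, even if all players are rational.

\begin{theorem}\label{thm:draw}
There is a zero-sum game on the full binary tree with the three outcomes win, draw and loss, each occurring on a $\Delta^0_2$ set, that has an improvement run of length $\omega_1$.
\end{theorem}

\begin{proof}
In the game $G$, the players alternate, beginning with $a$, and each either plays a bit or stops. Stopping leads to a leaf with payoff $\frac12$. An infinite play has payoff $1$ if it begins with $0^{2n}10$ for some $n$, and payoff $0$ otherwise. The draws form an open set and the losses of $a$ a closed set, so all three sets are $\Delta^0_2$.

Start with the profile that always plays $0$. For $n=0,1,\dots$, let $a$ move to $0^{2n}10^\omega$ and then $b$ to $0^{2n}110^\omega$. This run oscillates, and $G$ has exits. Apply Lemma~\ref{lem:double}, Lemma~\ref{lem:engine} and Observation~\ref{obs:binary}. These constructions keep the outcome sets $\Delta^0_2$.
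\end{proof}

The second example answers \cite[Open question 35]{lp}.

\begin{theorem}\label{thm:lipschitz}
There is a zero-sum game on the full binary tree whose payoff function varies by at most $2^{8-n}$ on every cone of depth $n$, and which has
\begin{enumerate}
\item a fair improvement $\omega$-run such that, at each of its accumulation points, some player can gain at least $\frac12$;
\item an improvement run of length $\omega_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The game $G$.} Put $\delta_0:=1$ and $\delta_{k+1}:=\delta_k/(2^{k+2}-1)$. The internal vertices of depth $k$ are closed intervals of length $\delta_k$, and the root is $[0,1]$. Player $a$ owns the even depths and $b$ the odd ones. An interval of depth $k$ has $2^{k+2}$ children: the $2^{k+2}-1$ equal parts into which it is divided, and a \emph{stop} leaf. The payoff of an infinite play is the common point of its intervals.

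Each endpoint $z\in(0,1)$ of an interval is an interior division point of exactly one interval. Put $\sigma(z):=1$ if that interval belongs to $a$, and $\sigma(z):=-1$ otherwise. Put also $\sigma(0):=1$ and $\sigma(1):=-1$. The \emph{nominal value} $z$ of an interval of depth $k$ is its left endpoint if $k$ is even and its right endpoint if $k$ is odd. Its stop leaf has payoff $z+\sigma(z)\delta_{k+1}$. This lies in $(0,1)$ because $z$ is a multiple of $\delta_k$. So $G$ has exits.

\emph{An oscillating run.} Initially every vertex chooses to stop. The run consists of sweeps $k=0,1,\dots$ For even $k$, sweep $k$ starts with all vertices of depth less than $k$ choosing their leftmost part, and all others choosing to stop. It treats the intervals $I$ of depth $k$ from left to right, with two steps for each:
\begin{itemize}
\item Player $a$ switches at $I$ from stopping to the rightmost part. The play now ends at the stop leaf of that part, whose nominal value is the right endpoint $z$ of $I$. Her gain is at least $\delta_k-\delta_{k+1}-\delta_{k+2}>0$.
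\item If $z<1$, the owner of the interval of which $z$ is an interior division point switches to the next part. The play now ends at the stop leaf of the next interval of depth $k$, whose nominal value is also $z$. So $f$ changes by $\sigma(z)(\delta_{k+1}-\delta_{k+2})$, which is an improvement for the mover.
\end{itemize}
At the end, all vertices of depth at most $k$ choose their rightmost part, and $f=1-\delta_{k+2}$. For odd $k$ the sweep is the mirror image, with $a$ and $b$ exchanged, and it ends with $f=\delta_{k+2}$. Each sweep leaves the profile that the next one requires, so the run oscillates.

\emph{The Lipschitz bound.} Order the children of each interval from left to right, with the stop leaf at the end where the nominal value lies. Replace each interval of depth $k$ by a complete binary tree of height $k+2$, as in Observation~\ref{obs:binary}. The intervals of depth $k$ then sit at binary depth $n_k:=\sum_{j<k}(j+2)$, and
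\[2^{n_k}\delta_k=\prod_{j<k}(1-2^{-j-2})^{-1}\leq2 .\]
Take a binary vertex of depth $n$ with $n_k\leq n<n_{k+1}$. Inside a stop leaf $f$ is constant. Otherwise the vertex lies above $N:=2^{n_{k+1}-n}\geq2$ consecutive children of an interval of depth $k$. All payoffs below it are within $\delta_{k+1}$ of an interval of length at most $N\delta_{k+1}$. They therefore vary by at most $(N+2)\delta_{k+1}\leq2N\delta_{k+1}\leq4\cdot2^{-n}$.

\emph{The final game.} Take $G'$ from Lemma~\ref{lem:double}, let $H:=a(b(G',G'),b(G',G'))$, and consider the binary form of $a(1,b(0,H))$, where $1$ and $0$ are leaves with these payoffs. The copies of $G$ start at depth $6$, which gives the bound $2^{8-n}$. Lemma~\ref{lem:engine}, applied inside $H$, proves item 2.

For item 1, perform the swinging run inside one copy of $G'$. No available gain exceeds $1$, and the gains made by each player have limit superior $1$, so the run is fair. The two top vertices lead into $H$ throughout, hence also at every accumulation point. There $a$ can gain $1-f$ and $b$ can gain $f$, and one of these is at least $\frac12$.
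\end{proof}

We can now say exactly how much continuity is needed. For $\mu:\mathbb{N}\to(0,\infty)$, a game on the full binary tree \emph{has modulus $\mu$} if each player has a continuous payoff function that varies by at most $\mu(n)$ on every cone of depth $n$.

\begin{corollary}\label{cor:modulus}
The following are equivalent:
\begin{enumerate}
\item $\liminf_{n\to\infty}2^n\mu(n)=0$.
\item In every game with modulus $\mu$, all accumulation points of fair improvement $\omega$-runs are Nash equilibria.
\item In every game with modulus $\mu$, every improvement run is countable.
\end{enumerate}
\end{corollary}

\begin{proof}
The range of each payoff function is covered by $2^n$ intervals of length $\mu(n)$. Under 1 it is therefore a null set, and Corollary~\ref{cor:continuous} gives 2 and 3. If 1 fails, then $c:=\inf_n2^n\mu(n)>0$. Multiplying the payoffs in Theorem~\ref{thm:lipschitz} by $2^{-8}c$ gives a game with modulus $\mu$ that violates both 2 and 3.
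\end{proof}

In particular, the hypothesis $\eta>2$ in \cite[Proposition 39]{lp} cannot be relaxed to $\eta=2$.

\end{document}
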